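# Inhomogeneous nematic flow with vacuum: large data and the sharp energy threshold in 2D, critical smallness in 3D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inhomogeneous incompressible nematic liquid crystal flow in a bounded domain, with a density that is only bounded and nonnegative. In two dimensions, every finite-energy datum has a global weak solution with finitely many singular times. There are none if the energy is at most $8\pi$, or at most $16\pi$ when the director has degree zero. Both constants are optimal. In three dimensions, we prove global existence and uniqueness under smallness in the critical spaces $\dot B^{1/2}_{2,\infty}\times\dot B^{3/4}_{4,\infty}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N=2,3$, be a bounded smooth domain, and fix $d_*\in\mathbb S^2$. With the physical constants normalized as in [1], we consider

$$
\begin{aligned}
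&\rho_t+\operatorname{div}(\rho u)=0,\qquad \operatorname{div}u=0,\\
&\rho(u_t+u\cdot\nabla u)-\Delta u+\nabla p=-\operatorname{div}M,\qquad M_{ij}=\partial_id\cdot\partial_jd,\\
&d_t+u\cdot\nabla d=\tau:=\Delta d+|\nabla d|^2d,\qquad |d|=1,\\
&u=0,\quad d=d_*\quad\text{on }\partial\Omega .
\end{aligned}\tag{1.1}
$$

Write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and $V=\{v\in H^1_0:\operatorname{div}v=0\}$. Put

$$U=(u,\nabla d),\qquad E=\|\sqrt\rho u\|^2+\|\nabla d\|^2,\qquad D=\|\nabla u\|^2+\|\tau\|^2 .$$

The initial energy is $E_0$. For $N=2$, the degree of $d$ is the integer $\deg d=\frac1{4\pi}\int_\Omega d\cdot(\partial_1d\times\partial_2d)$.

### Previous results

J. Li [1] proved that (1.1) has a unique global strong solution if

$$E_0<\varepsilon_0\ \ (N=2),\qquad E_0\big(\|\nabla u_0\|^2+\|\nabla^2d_0\|^2\big)<\varepsilon_0\ \ (N=3),\tag{1.2}$$

where $\varepsilon_0(\Omega,\sup\rho_0)$ is small and not explicit. He assumes $\rho_0\in H^1\cap L^\infty$, $u_0\in H^2$, $d_0\in H^3$ and a compatibility condition.

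**Two dimensions.** With variable density and vacuum, global strong solutions are also known for small energy on $\mathbb R^2$ [2], for $\nabla d_0$ small in terms of $u_0$ [3], and for directors strictly inside a hemisphere [3, 4]. Lei and Wang [5] recently treated large data for $\mathbb S^1$-valued directors. For general $\mathbb S^2$-valued data, even the existence of global weak solutions is listed as open in [6].

For constant density, global weak solutions with finitely many singular times and regularity for $E_0\le8\pi$ are known [7, 8]. Blow-up solutions are constructed in [9].

**Three dimensions.** The critical-space results [10, 11] concern $\mathbb R^3$ and exclude vacuum. A result of Ye and Zhu, described in [6], requires smallness of $(u_0,\nabla d_0)$ in $\dot H^s$ with $s>\frac12$. The theorem of [6] requires a large density and a density-dependent viscosity.

For the Navier–Stokes equations alone on $\mathbb R^3$, with large density variations, the best smallness condition known to us is in $\dot B^{1/2}_{2,\infty}$ [12, 13]. Larger spaces are available for nearly constant density [13, 14].

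### Definitions

*Finite-energy data* satisfy $0\le\rho_0\le\bar\rho$, $\sqrt{\rho_0}u_0\in L^2$, $d_0-d_*\in H^1_0$ and $|d_0|=1$. They are *regular* if also $u_0\in V$ and $d_0\in H^2$. We never assume any differentiability of $\rho_0$, or the compatibility condition of [1].

A *weak solution* on $[0,T)$ has $0\le\rho\le\bar\rho$, $|d|=1$, and

$$\rho\in C_tL^1,\quad\sqrt\rho u\in L_t^\infty L^2,\quad u\in L^2_tV,\quad d-d_*\in L_t^\infty H^1_0\cap C_tL^2.$$

The equations for $\rho$ and $d$ hold in distributions, with initial values $\rho_0,d_0$. Moreover,

$$\int_0^T\!\!\int\rho u\cdot\phi_t+(\rho u\otimes u+M-\nabla u):\nabla\phi=-\int\rho_0u_0\cdot\phi(0)\tag{1.3}$$

for all solenoidal $\phi\in C_c^\infty(\Omega\times[0,T))$.

It is *strong* on $[0,T]$ if, in addition,

$$U\in L^\infty_tH^1\cap L^2_tH^2,\quad \sqrt\rho u_t,\nabla d_t\in L^2_tL^2,\quad \sqrt t\,U\in L^\infty_tH^2,\quad \sqrt t\,U_t\in L^2_tH^1,\quad \nabla u\in L^1_tL^\infty .$$

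It is strong on a general set of times if it is strong on every compact interval in that set, after a time translation.

### New results

**Theorem 1 (2D, arbitrary data).** Let $N=2$. For all finite-energy data there is a global weak solution that is strong on $(0,\infty)\setminus\{T_1,\dots,T_k\}$, where $0\le k\le E_0/8\pi$. The energy is nonincreasing and drops by at least $8\pi$ at each $T_i$. For regular data it is the unique strong solution from time $0$ until the first singular time.

**Theorem 2 (2D, sharp threshold).** Let $N=2$.

**(a)** Suppose that $E_0\le 8\pi$, or that $\deg d_0=0$ and $E_0\le16\pi$. Then $k=0$ and $\sup_{t\ge1}\|U(t)\|_{H^2}<\infty$. In particular, regular data have a unique global strong solution. If $\Omega$ is simply connected, or if $E_0$ is small depending on $\Omega$, then

$$\|u(t)\|_{H^2}+\|d(t)-d_*\|_{H^3}\le Ce^{-ct}\qquad(t\ge1).\tag{1.4}$$

**(b)** Let $\Omega$ be the unit disc and $\delta>0$. For every $\rho_0$ and $u_0=0$, there are smooth $d_0$ of degree one with $E_0<8\pi+\delta$, and of degree zero with $E_0<16\pi+\delta$, whose strong solutions blow up in finite time.

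**(c)** Let $\Omega$ be simply connected. Regular data with $\deg d_0\ne0$ have no global strong solution with $\sup_t\|d\|_{H^2}<\infty$. Such data exist with $E_0$ arbitrarily close to $8\pi$.

Thus, on every simply connected planar domain, the best $\varepsilon_0$ in (1.2) for global bounded strong solutions is exactly $8\pi$, whatever the density.

For $N=3$, let $e^{t\Delta}$ be the Dirichlet heat semigroup, and define

$$[u_0]=\sup_{t>0}\inf_{v\in V}\Big(t^{-1/4}\|\sqrt{\rho_0}(u_0-v)\|+t^{1/4}\|\nabla v\|\Big),\qquad [d_0]=\sup_{t>0}t^{1/8}\|\nabla e^{t\Delta}(d_0-d_*)\|_4 .$$

For $f$ extended by zero, set $\|f\|_{\dot B^s_{q,\infty}}=\sup_{h\neq 0}|h|^{-s}\|f(\cdot+h)-f\|_{L^q(\mathbb R^3)}$.

**Theorem 3 (3D).** There is $\varepsilon_*(\Omega,\bar\rho)>0$ such that regular data with $[u_0]+[d_0]<\varepsilon_*$ have a unique global strong solution, and (1.4) holds. Moreover,

$$[u_0]\le\min\Big\{\|\sqrt{\rho_0}u_0\|^{\frac12}\|\nabla u_0\|^{\frac12},\,C\|u_0\|_{\dot B^{1/2}_{2,\infty}}\Big\},\quad [d_0]\le C\min\Big\{\|\nabla d_0\|_3,\,\|d_0-d_*\|_{\dot B^{3/4}_{4,\infty}}\Big\}.\tag{1.5}$$

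Since $\|\nabla d_0\|_3^2\le C\|\nabla d_0\|\|\nabla^2d_0\|$, smallness as in (1.2) implies our condition. The converse fails. Take a unit vector $d'\perp d_*$, a nonzero $\chi\in C_c^\infty(\Omega)$, and

$$d_0=d_*\cos\vartheta+d'\sin\vartheta,\qquad\vartheta=\delta n^{-3/4}\chi(x)\sin nx_1.$$

Then $[d_0]\le C\delta$ uniformly in $n$, while $\|\nabla d_0\|\to\infty$. So even the energy may be arbitrarily large.

### Methods and credit

Theorem 1 follows Struwe's scheme [15]. We localize only the director's energy, which avoids the pressure. A global form of the resulting Gronwall estimate is used in [3].

Coercivity of $\tau$ by concentration compactness comes from Lei–Li–Zhang [16]. The doubling of the threshold in degree zero is known for other geometric equations [17, 18, 19]. To our knowledge it is new for (1.1), even with constant density. The blow-up argument adapts the subsolution of Chang–Ding–Ye [20].

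The time weights follow Danchin–Mucha [21], and the negative-norm estimate for the density is in the spirit of [22]. Theorem 3 combines Kato's method for $d$ with a relative energy estimate for $u$.

Besides standard elliptic, Stokes and parabolic estimates, we use three classical facts.

* **(T)** [23, Ch. 2] If $u\in L^2(0,T;V)$, bounded solutions of the continuity equation lie in $C([0,T];L^1)$. If $u^n\rightharpoonup u$ in $L^2(0,T;V)$ and uniformly bounded initial densities converge in $L^1$, the solutions converge in $C([0,T];L^1)$.
* **(H)** [24] A weakly harmonic map $\mathbb R^2\to\mathbb S^2$ of finite energy is a rational function of $z$ or $\bar z$. Its energy $\int|\nabla\omega|^2$ is $8\pi|\deg\omega|$.
* **(L)** [25] On a simply connected bounded smooth planar domain, a smooth harmonic map with constant boundary value is constant.

Harmonic maps in $H^2$ with constant boundary value are smooth up to the boundary, by elliptic bootstrapping.

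## 2. Local theory

### 2.1 Basic estimates

The following computations are valid for strong solutions at a.e. $t>0$. Constants depend only on $\Omega$ and $\bar\rho$.

Since $d\cdot\Delta d=-|\nabla d|^2$,

$$|\Delta d|^2=|\tau|^2+|\nabla d|^4,\qquad\text{so}\qquad \|\Delta d\|^2\le\|\tau\|^2+C\|\nabla d\|_4^2\|\Delta d\|^2.\tag{2.1}$$

Testing the momentum equation with $u$ and the director equation with $-\Delta d$ gives

$$E'=-2D.\tag{2.2}$$

Let $F=\|\nabla u\|^2-2\int M:\nabla u$. Then

$$\big|F-\|\nabla u\|^2\big|\le\tfrac12\|\nabla u\|^2+2\|\nabla d\|_4^4.\tag{2.3}$$

Testing the momentum equation with $u_t$ gives

$$F'+2\|\sqrt\rho u_t\|^2=-2\int M_t:\nabla u-2\int\rho(u\cdot\nabla u)\cdot u_t.$$

Combining this with the Stokes estimate

$$\|u\|_{H^2}\le C\big(\|\sqrt\rho u_t\|+\|u\cdot\nabla u\|+\|\nabla M\|\big),\tag{2.4}$$

we obtain

$$F'+c\big(\|\sqrt\rho u_t\|^2+\|u\|_{H^2}^2\big)\le C\|u\cdot\nabla u\|^2+C\|\nabla M\|^2+2\Big|\int M_t:\nabla u\Big|.\tag{2.5}$$

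Write $d_t-\Delta d=g:=|\nabla d|^2d-u\cdot\nabla d$. On $\partial\Omega$ we have $d_t=0$, $\Delta d=-|\nabla d|^2d_*$, and $d_*\cdot\partial_nd_t=\partial_n(d\cdot d_t)=0$. Hence $\Delta d\cdot\partial_nd_t=0$ there, and Green's formula gives

$$\frac d{dt}\|\Delta d\|^2+\|\nabla d_t\|^2+\|\nabla\Delta d\|^2=\|\nabla g\|^2 .$$

Set

$$Z=F+3\|\Delta d\|^2,\qquad Y=\|\sqrt\rho u_t\|^2+\|\nabla d_t\|^2+\|U\|_{H^2}^2,\qquad \mathcal N=\big\||U||\nabla U|\big\|.$$

By (2.1) and (2.3), $Z$ is comparable to $\|U\|_{H^1}^2$. Also $\|\nabla g\|\le C\mathcal N$ and $|\int M_t:\nabla u|\le C\|\nabla d_t\|\mathcal N$. Therefore

$$Z'+cY\le C(\mathcal N^2+Z).\tag{2.6}$$

Since $\mathcal N^2\le C\|U\|_6^2\|U\|_{H^1}\|U\|_{H^2}$, it follows that

$$Z'+cY\le C(1+\|U\|_6^4)Z.\tag{2.7}$$

If $N=2$, the Brezis–Gallouët inequality gives, for any $\eta>0$,

$$\mathcal N^2\le C\|U\|_\infty^2Z\le CZ^2\log(e+Y/Z)\le C\eta Y+CZ^2\log(e+Z/\eta).$$

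The last step uses $e+Y/Z\le(1+\eta Y/Z^2)(e+Z/\eta)$. Taking $\eta$ small in (2.6) yields

$$\frac d{dt}\log\log(e+Z)\le CZ\qquad(N=2).\tag{2.8}$$

### 2.2 Existence and uniqueness

**Proposition 4.** For each $R$ there are $T_0\in(0,1]$ and $C_R$ such that regular data with $\|U_0\|_{H^1}\le R$ have a strong solution on $[0,T_0]$ satisfying

$$\sup_{t\le T_0}\big(\|U\|_{H^1}^2+t\|U\|_{H^2}^2\big)+\int_0^{T_0}t\|U_t\|_{H^1}^2\,dt\le C_R\|U_0\|_{H^1}^2.\tag{2.9}$$

Strong solutions with the same regular data coincide.

*Proof.* **Approximation.** Let $V_n$ be spanned by the first $n$ eigenfunctions of the Stokes operator $A$, and let $u_0^n$ be the projection of $u_0$ onto $V_n$. Take smooth $\rho_0^n\to\rho_0$ in $L^1$ with $1/n\le\rho_0^n\le\bar\rho+1/n$. Normalizing $d_*+e^{\Delta/n}(d_0-d_*)$ gives smooth unit vector fields $d_0^n\to d_0$ in $H^2$ with boundary value $d_*$.

Solve (1.1) with $u(t)\in V_n$, testing the momentum equation only against $V_n$. A local solution follows by contraction for $(u,d-d_*)\in C_t(V_n\times W^{1,6}_0)$, using characteristics for $\rho$ and Duhamel's formula for $d$. Indeed, the mass matrix is invertible, $g$ is locally Lipschitz with values in $L^3$, and $\|e^{t\Delta}\|_{L^3\to W^{1,6}}\le Ct^{-3/4}$. The solution continues as long as $\|U\|_6$ stays bounded.

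By parabolic regularity it is smooth for $t>0$, the gradient $\nabla d$ is Hölder continuous up to $t=0$, and $d\in C_tH^2$. The function $y=|d|^2-1$ solves $y_t+u\cdot\nabla y-\Delta y=2|\nabla d|^2y$ with zero data, so $|d|=1$.

Since $u,u_t,Au\in V_n$, the estimates of §2.1 apply. By (2.7) there is $T_0(R)$, independent of $n$, with $\sup Z+\int_0^{T_0}Y\le CZ(0)$. Constants may now depend on $R$.

**Weighted estimate.** Differentiating the momentum equation in time and testing with $u_t$ gives

$$\tfrac12\tfrac d{dt}\|\sqrt\rho u_t\|^2+\|\nabla u_t\|^2=\int M_t:\nabla u_t-\int\rho(u_t\cdot\nabla u)\cdot u_t-\int\rho u\cdot\nabla\big(|u_t|^2+(u\cdot\nabla u)\cdot u_t\big).$$

We have $\|U\|_{H^1}\le C$, $\|U\|_\infty+\|\nabla U\|_6\le CY^{1/2}$ and $\|u_t\|_6\le C\|\nabla u_t\|$. By Hölder's inequality, the right side is at most

$$CY^{1/2}\big(1+\|\sqrt\rho u_t\|+\|\nabla d_t\|\big)\|\nabla u_t\|.$$

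Similarly, testing $d_{tt}-\Delta d_t=g_t$ with $-\Delta d_t$ gives

$$\tfrac d{dt}\|\nabla d_t\|^2+\|\Delta d_t\|^2\le\|g_t\|^2\le CY\|\nabla d_t\|^2+C\|\nabla u_t\|^2 .$$

For small $\kappa>0$, the quantity $W=\|\sqrt\rho u_t\|^2+\kappa\|\nabla d_t\|^2\le Y$ therefore satisfies

$$(tW)'+ct\|U_t\|_{H^1}^2\le CY(1+tW).$$

Since $W$ is integrable, $\liminf_{t\to0}tW=0$. Gronwall's lemma gives $\sup tW+\int t\|U_t\|_{H^1}^2\le CZ(0)$. Finally, (2.4), the identity $\nabla\Delta d=\nabla d_t-\nabla g$ and the bound on $\mathcal N$ give $\|U\|_{H^2}^2\le C(W+Z)$. This proves (2.9) for the approximations.

**The limit.** By Arzelà–Ascoli and (T), along a subsequence,

* $U^n\to U$ in $C([s,T_0];H^1)$ for every $s>0$;
* $d^n\to d$ in $C([0,T_0];H^1)$;
* $\rho^n\to\rho$ in $C([0,T_0];L^1)$.

The limit is a weak solution and inherits the bounds. Stokes regularity in $L^4$ gives

$$\|\nabla u\|_\infty\le C\|u\|_{W^{2,4}}\le Ct^{-3/8}\|\sqrt\rho u_t\|^{1/4}\big(\sqrt t\|\nabla u_t\|\big)^{3/4}+C\|U\|_{H^2}^2\in L^1(0,T_0).$$

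So the solution is strong.

**Initial values.** For any strong solution, $u(t)$ is bounded in $V$. By (1.3), every $L^2$ limit point $u_*\in V$ as $t\to0$ satisfies $\int\rho_0(u_*-u_0)\cdot\phi=0$ for all $\phi\in V$. Taking $\phi=u_*-u_0$ shows that

$$\sqrt{\rho_0}\,u(t)\to\sqrt{\rho_0}\,u_0\quad\text{and}\quad\sqrt{\rho(t)}\,u(t)\to\sqrt{\rho_0}\,u_0\qquad\text{in }L^2.\tag{2.10}$$

**Uniqueness.** Let $(\hat\rho,\hat u,\hat d)$ be another strong solution. Put $\sigma=\rho-\hat\rho$, $v=u-\hat u$, $w=d-\hat d$ and $a=\hat u_t+\hat u\cdot\nabla\hat u$. Then

$$
\begin{aligned}
&\sigma_t+\operatorname{div}(\sigma\hat u)=-\operatorname{div}(\rho v),\\
&\rho(v_t+u\cdot\nabla v)-\Delta v+\nabla(p-\hat p)=-\sigma a-\rho v\cdot\nabla\hat u-\operatorname{div}(M-\hat M),\\
&w_t-\Delta w=-v\cdot\nabla\hat d-u\cdot\nabla w+(\nabla(d+\hat d):\nabla w)d+|\nabla\hat d|^2w.
\end{aligned}
$$

Transport $\psi\in C_c^\infty(\Omega)$ backwards from time $t$ by the flow of $\hat u$, which is bi-Lipschitz and measure preserving. Using the result as a test function in the first equation gives

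$$\Big|\int\sigma(t)\psi\Big|\le C\|\nabla\psi\|_{6/5}\int_0^t\|v\|_6\le C\sqrt t\,\|\nabla\psi\|_{6/5}\Big(\int_0^t\|\nabla v\|^2\Big)^{1/2}.$$

By density we may take $\psi=a\cdot v$, for which $\|\nabla\psi\|_{6/5}\le C(\|\nabla\hat u_t\|+\|\hat u\|_{H^2})\|\nabla v\|$.

Let $B=1+\|U\|_{H^2}+\|\hat U\|_{H^2}+\sqrt t\|\nabla\hat u_t\|$, which lies in $L^2_t$. Then

$$\|M-\hat M\|\le CB\|\nabla w\|,\qquad \int\rho|v|^2|\nabla\hat u|\le CB\|\sqrt\rho v\|\|\nabla v\|,$$

$$\Big|\int(v\cdot\nabla\hat d)\cdot\Delta w\Big|=\Big|\int\nabla(v\cdot\nabla\hat d):\nabla w\Big|\le CB\|\nabla v\|\|\nabla w\|.$$

The other terms on the right of the $w$ equation have $L^2$ norm at most $CB\|\nabla w\|$. Testing with $v$ and $-\Delta w$ therefore gives $Q'\le CB^2Q$, where

$$Q=\|\sqrt\rho v\|^2+\|\nabla w\|^2+\int_0^t\|\nabla v\|^2.$$

By (2.10), $Q(0+)=0$. Hence $v=0$ and $w=0$, and then $\sigma=0$. ∎

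A strong solution thus extends to a maximal time $T^*$, and $Z(t)\to\infty$ as $t\to T^*$ if $T^*<\infty$. By (2.8),

$$N=2,\ T^*<\infty\quad\Longrightarrow\quad\int_s^{T^*}Z\,dt=\infty\ \text{ for every }s<T^*.\tag{2.11}$$

**Lemma 5.** If a strong solution on $[1,\infty)$ satisfies $\|U\|_6\le C$ and $\|\Delta d\|\le C\|\tau\|$, then (1.4) holds.

*Proof.* We have $E\le CZ\le CD$, so (2.2) gives $\int_t^\infty Z\le CE(t)\le Ce^{-ct}$. By (2.7), $Z'\le CZ$, and hence $Z(t+1)\le C\int_t^{t+1}Z$. Now apply (2.9). ∎

## 3. Two dimensions

We extend directors by $d_*$ outside $\Omega$. Define

$$j_\pm(d)=\tfrac12|\partial_2d\pm d\times\partial_1d|^2=\tfrac12|\nabla d|^2\pm d\cdot(\partial_1d\times\partial_2d).$$

Then

$$0\le j_\pm\le|\nabla d|^2,\qquad\int j_\pm(d)=\tfrac12\|\nabla d\|^2\pm4\pi\deg d.\tag{3.1}$$

In particular,

$$\|\nabla d\|^2\le8\pi\ \Longrightarrow\ \deg d=0.\tag{3.2}$$

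Indeed, otherwise one of $j_\pm$ vanishes identically. Then $\operatorname{div}(d\times\nabla d)=0$ in $\mathbb R^2$, so $d$ is weakly harmonic. It is constant outside $\Omega$, hence constant by (H), a contradiction.

### 3.1 Failure of coercivity produces a bubble

**Lemma 6.** Let $d_n\in H^2(\Omega;\mathbb S^2)$ equal $d_*$ on $\partial\Omega$. Suppose that $\|\nabla d_n\|$ is bounded and $\|\Delta d_n\|/(1+\|\tau(d_n)\|)\to\infty$. Then, along a subsequence, there are a point $x_*\in\overline\Omega$ and a sign such that

$$\liminf_n\int_{B_r(x_*)}j_\pm(d_n)\ge8\pi\qquad\text{for all }r>0.$$

*Proof.* Let $L_n=\|\Delta d_n\|\to\infty$. For points $x_n\in\Omega$ to be chosen, set

$$\omega_n(y)=d_n(x_n+y/L_n),\qquad\Omega_n=L_n(\Omega-x_n).$$

On $\Omega_n$ we have $\|\Delta\omega_n\|=1$ and $\|\tau(\omega_n)\|\to0$. By (2.1), $\|\nabla\omega_n\|_4\to1$.

Apply to $\nabla d_n|_\Omega$ a fixed extension operator that is bounded on both $L^2$ and $H^1$, and rescale. This gives functions $f_n$, bounded in $H^1(\mathbb R^2)$, with $\nabla\omega_n=1_{\Omega_n}f_n$. Summing over a grid of unit squares $S$,

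$$\|\nabla\omega_n\|_4^4\le\sup_S\|\nabla\omega_n\|_{L^4(S)}^2\sum_S\|f_n\|_{L^4(S)}^2\le C\sup_S\|\nabla\omega_n\|_{L^4(S)}^2 .$$

We can therefore choose $x_n$ so that $\|\nabla\omega_n\|_{L^4(B_2)}\ge c>0$.

Along a subsequence, $x_n\to x_*$, the domains $\Omega_n$ converge locally to a plane or half-plane $H$, and $f_n$ converges in $L^4_{\rm loc}$. Hence we may assume $\omega_n\to\omega$ in $W^{1,4}_{\rm loc}(\mathbb R^2)$. The limit is nonconstant, is harmonic in $H$, has $\nabla\omega\in H^1(H)$, and equals $d_*$ outside $H$.

Suppose $H$ is a half-plane, say $\{y_2>0\}$. The Hopf differential

$$|\partial_1\omega|^2-|\partial_2\omega|^2-2i\,\partial_1\omega\cdot\partial_2\omega$$

is holomorphic and integrable in $H$, and real on $\partial H$. By reflection it extends to an integrable entire function, so it vanishes. Thus $\nabla\omega=0$ on $\partial H$, and $\omega$ is weakly harmonic on all of $\mathbb R^2$. This contradicts (H), since $\omega$ is nonconstant but constant on a half-plane.

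So $H=\mathbb R^2$. By (H), $\int j_\pm(\omega)=8\pi|\deg\omega|\ge8\pi$ for one sign. Since $j_\pm(\omega_n)\to j_\pm(\omega)$ in $L^1_{\rm loc}$, scaling back proves the lemma. ∎

For maps of degree zero, (3.1) gives $\int j_\pm=\frac12\|\nabla d\|^2$. Lemma 6 therefore implies

$$\deg d=0,\quad\|\nabla d\|^2\le K<16\pi\quad\Longrightarrow\quad\|\Delta d\|^2\le C_{K,\Omega}\big(1+\|\tau\|^2\big).\tag{3.3}$$

### 3.2 Finite-energy data

**Proposition 7.** Finite-energy data have a weak solution on some interval $[0,T_0)$ that is strong on $(0,T_0)$ and satisfies $E(t)\le E_0$ and $\deg d(t)=\deg d_0$.

*Proof.* By the Schoen–Uhlenbeck density theorem, there are smooth $d_0^n:\Omega\to\mathbb S^2$, equal to $d_*$ near $\partial\Omega$, with $d_0^n\to d_0$ in $H^1$. Choose $u_0^n\in V$ such that $\sqrt{\rho_0}u_0^n$ converges to the $L^2$ projection of $\sqrt{\rho_0}u_0$ onto the closure of $\sqrt{\rho_0}V$. Then $\limsup E^n(0)\le E_0$, and

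$$\int\rho_0u_0^n\cdot\phi\to\int\rho_0u_0\cdot\phi\qquad\text{for all }\phi\in V.$$

Consider the maximal strong solutions with data $(\rho_0,u_0^n,d_0^n)$. We drop the index $n$ in the estimates.

For $R>0$, let $\mu(t)=\sup_x\int_{B_{2R}(x)}|\nabla d|^2$, a continuous function of $t$. Let $\phi$ be any translate of a fixed cutoff $0\le\phi\le1$ that equals $1$ on $B_R$ and is supported in $B_{2R}$. Below, $C_R$ may depend on $R$ and $E_0$, while $C$ is independent of $R$. Neither depends on $n$.

The elliptic estimate for $\phi(d-d_*)$ and the embedding $W^{1,1}\subset L^2$ give

$$\|\phi\nabla^2d\|\le C\|\phi\tau\|+C\big\|\phi|\nabla d|^2\big\|+C_R\le C\|\phi\tau\|+C\mu^{1/2}\|\phi\nabla^2d\|+C_R .$$

So there is $\varepsilon_1(\Omega)>0$ such that

$$\mu\le\varepsilon_1\quad\Longrightarrow\quad\|\phi\nabla d\|_{H^1}\le C\|\phi\tau\|+C_R.\tag{3.4}$$

Let $y=\|\phi\nabla d\|^2$. Using $d_t=\tau-u\cdot\nabla d$ and $\tau,u\in H^1_0$, we find

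$$
\begin{aligned}
\tfrac12y'+\|\phi\tau\|^2&=-2\int\phi\,\tau\cdot(\nabla\phi\cdot\nabla d)-\int\phi^2M:\nabla u+\int\phi\,(u\cdot\nabla\phi)|\nabla d|^2\\
&\le C_R\|\phi\tau\|+\|\nabla u\|\|\phi\nabla d\|_4^2+C_R\|u\|_4\|\phi\nabla d\|_4\\
&\le C_R\|\phi\tau\|+2\|\nabla u\|\|\phi\nabla d\|_4^2+C_R\|\nabla u\|.
\end{aligned}
$$

Ladyzhenskaya's inequality gives $\|\phi\nabla d\|_4^2\le Cy^{1/2}\|\phi\nabla d\|_{H^1}$. As long as $\mu\le\varepsilon_1$, (3.4) then yields

$$y'\le C\|\nabla u\|^2y+C_R(1+\|\nabla u\|).$$

Apply Gronwall's lemma and (2.2), and cover $B_{2R}$ by nine balls of radius $R$. We obtain

$$\mu(t)\le\Lambda\mu(0)+C_R(t+\sqrt t),$$

where $\Lambda=\Lambda(\Omega,E_0)\ge1$ is independent of $R$.

Since $d_0^n$ converges in $H^1$, we can fix $R$ with $\Lambda\mu(0)\le\varepsilon_1/4$ for all $n$. Then fix $T_0$ with $C_R(T_0+\sqrt{T_0})\le\varepsilon_1/4$. By continuity, $\mu\le\varepsilon_1$ for $t<\min(T_0,T^*)$.

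Summing (3.4) over finitely many cutoffs gives $Z\le C_R(1+D)$. By (2.2) and (2.11), $T^*>T_0$ and $\int_0^{T_0}Z\le C_R$. Each interval $(0,s)$ contains a time with $Z\le C_R/s$. Hence (2.8) and (2.9) bound $U^n$ in $L^\infty(s,T_0;H^2)\cap H^1(s,T_0;H^1)$ for every $s>0$.

We pass to the limit on $[s,T_0]$ as in Proposition 4. By the energy bound, the contribution of $(0,s)$ to (1.3) is $O(\sqrt s)$, uniformly in $n$. Since $d^n_t$ is bounded in $L^2_tL^{4/3}$, we have $d^n\to d$ in $C([0,T_0];L^2)$. The densities converge by (T). So the limit is a weak solution with the given data.

Finally, $\deg d^n(t)=\deg d_0^n=\deg d_0$ for large $n$. The degree and the energy bound pass to the limit at every $t>0$. ∎

### 3.3 Proof of Theorem 1

Start from Proposition 7, or from Proposition 4 if the data are regular. Continue the solution as a strong solution up to its maximal time $T$, and suppose $T<\infty$.

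By (T) and the bound on $d_t$ in $L^2_tL^{4/3}$, the limits $\rho(T)$ in $L^1$ and $d(T)$ in $L^2$ exist. By (2.2) and (2.11), there are times $t_n\uparrow T$ with

$$\|\Delta d(t_n)\|/(1+\|\tau(t_n)\|)\to\infty.$$

Apply Lemma 6, use weak lower semicontinuity outside $B_r(x_*)$, and let $r\to0$. Along a subsequence,

$$\|\nabla d(T)\|^2\le\liminf_n\|\nabla d(t_n)\|^2-8\pi .$$

We may also assume $\sqrt\rho u(t_n)\rightharpoonup f$ in $L^2$. Define $u(T)=f/\sqrt{\rho(T)}$ where $\rho(T)>0$, and $u(T)=0$ elsewhere. Then $\rho u(t_n)\rightharpoonup\rho(T)u(T)$, and the new data have energy at most $\lim_{t\uparrow T}E(t)-8\pi$.

Restart from these data by Proposition 7. The boundary terms at time $T$ in (1.3) cancel, so the concatenation is a weak solution. Each restart costs $8\pi$, so there are at most $E_0/8\pi$ restarts. ∎

### 3.4 Proof of Theorem 2(a) and (c)

**(a)** By (3.2) we may assume $\deg d_0=0$ and $E_0\le16\pi$. The degree remains zero on $(0,T^*)$.

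If $E\equiv16\pi$ there, then $D\equiv0$. The solution is then stationary, hence global and bounded.

Otherwise $E\le K<16\pi$ from some time on, and (3.3) gives $Z\le C(1+D)$. The integrals of $Z$ over later intervals of length at most one are thus uniformly bounded. By (2.11), $T^*=\infty$. By (2.8), $Z$ is bounded on $[\frac12,\infty)$, and (2.9) gives the $H^2$ bound.

Under either extra hypothesis, $d_*$ is the only harmonic map in $H^2$ with boundary value $d_*$ and energy at most $E_0$. For simply connected $\Omega$ this is (L). For small $E_0$ it follows from

$$\|\Delta d\|^2=\|\nabla d\|_4^4\le CE_0\|\Delta d\|^2.$$

We claim that $\|\Delta d\|\le C\|\tau\|$ for $t\ge1$. If not, there are $t_n\ge1$ with $\|\tau(t_n)\|<\|\Delta d(t_n)\|/n$. A subsequence of $d(t_n)$ converges in $W^{1,4}$ to a harmonic map, which must be $d_*$. Then $\|\nabla d(t_n)\|_4\to0$, contradicting (2.1). Lemma 5 now gives (1.4).

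**(c)** Suppose such a solution exists. By (2.2), $\|\tau(t_n)\|\to0$ along some sequence. A subsequence of $d(t_n)$ converges in $W^{1,4}$ to a harmonic map, which is constant by (L). Hence $\deg d_0=0$, a contradiction.

For the last assertion, rescale the degree-one data of (b) to a disc inside $\Omega$, extend by $d_*$, and approximate smoothly in $H^1$. ∎

## 4. Blow-up: proof of Theorem 2(b)

The system is invariant under rotations of the target, so the value of $d_*$ is immaterial. In polar coordinates $(r,\alpha)$, consider

$$d=(\sin h\cos\alpha,\ \sin h\sin\alpha,\ \cos h),\qquad h=h(r,t),\quad h(0,t)=0 .$$

The degree is $1$ if $h(1)=\pi$, and $0$ if $h(1)=0$. The energy is

$$I(h)=2\pi\int_0^1\big(h_r^2+r^{-2}\sin^2h\big)\,r\,dr.$$

For smooth odd $h_0$, the harmonic map heat flow has a maximal classical solution of this form on some interval $[0,T')$. It satisfies

$$h_t=\mathcal Lh:=h_{rr}+\frac{h_r}r-\frac{\sin2h}{2r^2},$$

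and $\|\nabla d\|_6$ is unbounded if $T'<\infty$.

Here $\operatorname{div}M=\frac12\nabla|\nabla d|^2+h_th_r\,x/r$ is a gradient. So $(\rho_0,0,d)$ solves (1.1) for every $\rho_0$, and the estimates in the proof of Proposition 4 show that it is strong on $[0,T')$. By uniqueness, it suffices to find $h_0$ with the required energy and $T'<\infty$.

**The data.** Let $\varphi_\lambda=2\arctan(r/\lambda)$ and $q_\lambda=\varphi_\lambda+2r\arctan\lambda$. Then $q_\lambda(1)=\pi$, $\mathcal L\varphi_\lambda=0$ and $I(\varphi_\lambda)\le8\pi$. Moreover,

$$\partial_r\varphi_\lambda=\frac{\sin\varphi_\lambda}{r}=\frac{2\lambda}{\lambda^2+r^2}\to0\quad\text{in }L^1(r\,dr)\text{ as }\lambda\to0.$$

Using $|\sin(a+b)|\le|\sin a|+|\sin b|$, we get for every smooth odd $\gamma$

$$\limsup_{\lambda\to0}I(q_\lambda+\gamma)\le8\pi+I(\gamma).\tag{4.1}$$

For degree one, take $\gamma=\eta r$ with $\eta>0$ small, so that $I(\gamma)<\delta$.

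For degree zero, use (4.1) to fix $\ell$ with $I(q_\ell)<8\pi+\delta$. Take $\gamma=-q_\ell+br\chi(r/s)$, where $b>q_\ell'(0)$ and $\chi$ is an even cutoff with $\chi(0)=1$. For small $s$ we have $\gamma(1)=-\pi$ and $I(\gamma)<8\pi+\delta$.

In both cases $\gamma'(0)>0$. By (4.1), it remains to show that $h_0=q_\lambda+\gamma$ blows up for all small $\lambda$.

**A subsolution.** For any function $\beta$,

$$\mathcal L(\varphi_\lambda+\beta)=\beta_{rr}+\beta_r/r-r^{-2}\sin\beta\,\cos(2\varphi_\lambda+\beta).\tag{4.2}$$

Let $\theta=2\arctan(r^{3/2}/4)$. On $(0,1]$,

$$\theta_{rr}+\theta_r/r=\tfrac94r^{-2}\sin\theta\cos\theta,\qquad\cos\theta\ge\tfrac{15}{17},\qquad\sin\theta\ge\tfrac8{17}r^{3/2}.$$

Hence

$$\mathcal L(\varphi_\lambda+\theta)\ge r^{-2}\sin\theta\,\big(\tfrac94\cos\theta-1\big)\ge\tfrac13r^{-1/2}.\tag{4.3}$$

With $\lambda(t)=((T-t)/24)^2$, we also have

$$\partial_t\varphi_{\lambda(t)}=\frac{r\lambda^{1/2}}{6(\lambda^2+r^2)}\le\tfrac16r^{-1/2}.\tag{4.4}$$

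Since $\gamma'(0)>0$, there are $R\in(0,\frac13)$ and a function $\beta\le\gamma$, smooth on $(0,1]$, with $\beta=\theta$ on $[0,2R]$. Let $\zeta\ge0$ be smooth, with $\zeta=0$ on $[0,R]$ and $\zeta=1$ on $[2R,1]$. Put

$$f=\varphi_{\lambda(t)}+\beta-Kt\zeta .$$

We check that $f_t\le\mathcal Lf$ for $0<t<T$.

* On $(0,R]$ this follows from (4.3) and (4.4).
* On $[2R,1]$, (4.2) gives $|\mathcal Lf|\le C$, while $f_t\le C-K$. Here $C$ is independent of $K$ and $T$. Fix $K$ so large that $f_t\le\min(0,\mathcal Lf)$.
* On $[R,2R]$ we have $\mathcal Lf\ge\frac13r^{-1/2}-CKT$ and $f_t\le\frac16r^{-1/2}$. This suffices for all small $T$.

**Comparison.** Take $h_0=q_{\lambda(0)}+\gamma$. Then $z=f-h\le0$ at $t=0$, at $r=0$ and at $r=1$. Also

$$z_t\le z_{rr}+\frac{z_r}r-\frac{c(r,t)}{r^2}z,\qquad c=\int_0^1\cos(2h+2sz)\,ds.$$

On compact subintervals of $[0,\min(T,T'))$, both $f$ and $h$ are uniformly small near $r=0$, so $c\ge0$ there. Thus $-c/r^2$ is bounded above, and the maximum principle gives $h\ge f$.

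If $T'>T$, then $h(\lambda(t),t)\ge\pi/2$ for $t$ near $T$. Since $h(0,t)=0$ and $\lambda(t)\to0$, this contradicts continuity at $(0,T)$. Hence $T'\le T$. ∎

## 5. Three dimensions: proof of Theorem 3

We use the following standard estimates for the Dirichlet heat semigroup. For $1<p\le q<\infty$, $t>0$ and $\alpha=\frac32(\frac1p-\frac1q)$,

$$\|\nabla e^{t\Delta}f\|_q\le Ct^{-\frac12-\alpha}\|f\|_p,\quad \|\nabla e^{t\Delta}f\|_q\le Ct^{-\alpha}\|\nabla f\|_p,\quad \|\nabla^2e^{t\Delta}f\|_p\le Ct^{-\frac12}\|\nabla f\|_p.\tag{5.1}$$

The last two require $f\in W_0^{1,p}$. We also use maximal regularity in $L^2_tL^4$, whose constant is independent of the time interval.

Let $[u_0]+[d_0]<\varepsilon\le1$, and consider the maximal strong solution. For $T<T^*$ define

$$m=m(T)=\sup_{0<t\le T}\Big(t^{1/4}\|\nabla u\|+\sum_{q\in\{4,6,12\}}t^{\frac12-\frac3{2q}}\|\nabla d\|_q\Big).$$

The function $m$ is continuous and $m(0+)=0$. This follows from the regularity of strong solutions and the inequality $\|U\|_{12}\le C\|U\|_{H^1}^{3/4}\|U\|_{H^2}^{1/4}$.

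We show that, with $C=C(\Omega,\bar\rho)$,

$$m\le1\quad\Longrightarrow\quad m\le C\varepsilon+Cm^{3/2}.\tag{5.2}$$

Fix $t\le T$ and let $J=(t/2,t)$.

**Step 1: the director.** We have $\|g(s)\|_3\le C\|U\|_6^2\le Cm^2s^{-1/2}$. Duhamel's formula and (5.1) give, for $q=4,6,12$,

$$\|\nabla d(t)\|_q\le C\varepsilon t^{-\frac12+\frac3{2q}}+Cm^2\int_0^t(t-s)^{-1+\frac3{2q}}s^{-\frac12}ds\le C(\varepsilon+m^2)t^{-\frac12+\frac3{2q}}.\tag{5.3}$$

Also $\|g(s)\|_4\le C\|U\|_6\|\nabla d\|_{12}\le Cm^2s^{-5/8}$. Start Duhamel's formula at time $t/4$. Use (5.1) for the free part and maximal regularity for the rest. For $G=\|d_t\|_4+\|\nabla^2d\|_4$ this gives

$$\int_JG^2\le C\|\nabla d(t/4)\|_4^2+C\int_{t/4}^t\|g\|_4^2\le Cm^2t^{-1/4}.\tag{5.4}$$

**Step 2: an averaged bound for the velocity.** By the definition of $[u_0]$, there is a time-independent $v\in V$ with

$$\|\sqrt{\rho_0}(u_0-v)\|\le\varepsilon t^{1/4},\qquad\|\nabla v\|\le\varepsilon t^{-1/4}.$$

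Test the momentum equation with $w=u-v$:

$$\frac12\frac d{ds}\|\sqrt\rho w\|^2+\|\nabla w\|^2=\int(M-\nabla v):\nabla w-\int\rho(u\cdot\nabla v)\cdot w .$$

The last integral is bounded by

$$\|u\|_6\|\nabla v\|\|\rho w\|_3\le C\big(\|\nabla w\|+\|\nabla v\|\big)^{3/2}\|\nabla v\|\,\|\sqrt\rho w\|^{1/2}.$$

Young's inequality gives

$$\frac d{ds}\|\sqrt\rho w\|^2+\|\nabla w\|^2\le C\big(\|M\|^2+\|\nabla v\|^2+\|\nabla v\|^4\|\sqrt\rho w\|^2\big).$$

Here $t\|\nabla v\|^4\le1$ and $\|M(s)\|^2\le m^4s^{-1/2}$. By Gronwall's lemma and (2.10),

$$\int_0^t\|\nabla u\|^2\,ds\le C(\varepsilon^2+m^4)\,t^{1/2}.\tag{5.5}$$

**Step 3: a pointwise bound for the velocity.** We estimate the right side of (2.5). First,

$$\|u\cdot\nabla u\|^2\le C\|\nabla u\|^3\|u\|_{H^2},\qquad\|\nabla M\|\le CG\|\nabla d\|_4.$$

Since $d_t=0$ on $\partial\Omega$, we can integrate by parts to remove the derivative from $d_t$ in $M_t$. This gives

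$$\Big|\int M_t:\nabla u\Big|\le CG^2\|\nabla u\|+CG\|\nabla d\|_4\|u\|_{H^2}.$$

Consequently

$$F'\le C\big(\|\nabla u\|^6+G^2\|\nabla u\|+G^2\|\nabla d\|_4^2\big).$$

By (5.4), $F(t)\le F(s)+Cm^3t^{-1/2}$ for every $s\in J$. Average over $s$ and use (2.3) and (5.5):

$$\|\nabla u(t)\|^2\le\frac Ct\int_J\|\nabla u\|^2+Cm^3t^{-1/2}\le C(\varepsilon^2+m^3)t^{-1/2}.$$

Together with (5.3), this proves (5.2).

**Step 4: conclusion.** For small $\varepsilon$, continuity and (5.2) give $m(T)\le2C\varepsilon$ for all $T<T^*$. Thus $\|U(t)\|_6\le C\varepsilon t^{-1/4}$, and (2.7) gives $T^*=\infty$.

For $t\ge1$ we have $\|\nabla d\|_4\le C\varepsilon$. So (2.1) gives $\|\Delta d\|\le2\|\tau\|$, and Lemma 5 yields (1.4).

**Step 5: proof of (1.5).** The first bound on $[u_0]$ follows by taking the better of $v=0$ and $v=u_0$. The first bound on $[d_0]$ is the second estimate in (5.1) with $p=3$, $q=4$.

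Let $f$ vanish outside $\Omega$, and put $B=\|f\|_{\dot B^s_{q,\infty}}$. If $\operatorname{dist}(x,\partial\Omega)<r$, then $x+h\notin\Omega$ for a fixed fraction of the vectors $|h|<2r$. Averaging over $h$ shows that the $L^q$ norm of $f$ on this boundary strip is at most $Cr^sB$.

Let $\eta_r$ be a standard mollifier, and define on $\Omega$

$$f_r=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/r\}\,(\eta_r*f)\in W^{1,q}_0.$$

The strip bound and the usual mollifier estimates give

$$\|f-f_r\|_q+r\|\nabla f_r\|_q\le Cr^sB.\tag{5.6}$$

Take $f=d_0-d_*$, $q=4$, $s=\frac34$ and $r=\sqrt t$. Applying (5.1) to $f-f_r$ and to $f_r$ gives $[d_0]\le CB$.

For the velocity, let $P$ be the orthogonal projection of $H^1_0$ onto $V$ for the Dirichlet inner product. It is also bounded in $L^2$. Indeed, if $z\in V$ solves the Stokes problem with right side $Pf$, then

$$\|Pf\|^2=\int\nabla z:\nabla Pf=\int\nabla z:\nabla f=-\int\Delta z\cdot f\le C\|Pf\|\|f\| .$$

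Apply (5.6) to $f=u_0$ with $q=2$, $s=\frac12$, $r=\sqrt t$, and take $v=Pf_r$. Since $u_0-v=P(u_0-f_r)$, we obtain $[u_0]\le CB$. ∎

**Scope.** We do not claim uniqueness for data that are not regular, or beyond a singular time. Finite-time blow-up is proved only on the disc. The large-data regularity criteria of [3, 4, 5] rest on different hypotheses and are not contained in Theorem 2.

## References

1. J. Li, *Global strong solutions to incompressible nematic liquid crystal flow*, arXiv:1211.5864.
2. L. Li, Q. Liu, X. Zhong, arXiv:1508.00235.
3. S. Liu, J. Zhang, arXiv:1211.7140.
4. Q. Liu, S. Liu, W. Tan, X. Zhong, arXiv:1507.06471.
5. Q. Lei, L. Wang, arXiv:2609.23760.
6. Jiaxu Li, Y. Mei, R. Zhang, arXiv:2410.11881.
7. F. Lin, J. Lin, C. Wang, Arch. Ration. Mech. Anal. 197 (2010).
8. J. Huang, F. Lin, C. Wang, arXiv:1305.5988.
9. C.-C. Lai, F. Lin, C. Wang, J. Wei, Y. Zhou, Comm. Pure Appl. Math. 75 (2022).
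10. F. De Anna, arXiv:1503.01623.
11. X. Zhai, Y. Li, W. Yan, arXiv:1503.05419.
12. H. Abidi, G. Gui, P. Zhang, arXiv:2410.09386.
13. T. Hao, F. Shao, D. Wei, P. Zhang, Z. Zhang, arXiv:2412.00390.
14. R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang, Z. Zhang, arXiv:2606.20207.
15. M. Struwe, Comment. Math. Helv. 60 (1985).
16. Z. Lei, D. Li, X. Zhang, Proc. Amer. Math. Soc. 142 (2014).
17. A. Lawrie, S.-J. Oh, arXiv:1502.03435.
18. S. Gustafson, D. Roxanas, arXiv:1711.06476.
19. P.-H. Chung, D. Han, arXiv:2610.02714.
20. K.-C. Chang, W.-Y. Ding, R. Ye, J. Differential Geom. 36 (1992).
21. R. Danchin, P. B. Mucha, Comm. Pure Appl. Math. 72 (2019).
22. T. Hao, F. Shao, D. Wei, Z. Zhang, arXiv:2406.07984.
23. P.-L. Lions, *Mathematical Topics in Fluid Mechanics*, Vol. 1, Oxford, 1996.
24. F. Hélein, C. R. Acad. Sci. Paris 311 (1990); J. Sacks, K. Uhlenbeck, Ann. of Math. 113 (1981); J. Eells, J. C. Wood, Topology 15 (1976).
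25. L. Lemaire, J. Differential Geom. 13 (1978).
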